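# The topological polylogarithm is a Shintani cocycle: an integral comparison for $\mathrm{GL}_n(\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Mello Bezerra compared the topological polylogarithm with the Shintani class for the unit group of a totally real field, after passing to a field of Laurent series and taking coinvariants. We prove a comparison for every subgroup of $\mathrm{GL}_n(\mathbb Z)$ and every coefficient ring, with no localisation and no coinvariants. Every class $\mathrm{pol}_\alpha$ of Beilinson–Kings–Levin is represented by an explicit pole-free cocycle built from lattice points in polytopes. Its specialisations agree integrally with the smoothed Shintani cocycles of Hill–Steele and Charollois–Dasgupta–Greenberg. We also determine the polar part of the unsmoothed class and bound the denominators of the polylogarithm at the smoothing primes.

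## 1. Introduction

### 1.1 The two constructions

Let $L$ be a lattice of rank $n\ge2$, let $V=L\otimes\mathbb R$ and $T=V/L$, and let $\Gamma\subset \mathrm{GL}(L)$ be any subgroup. Fix a generator of $\lambda=\bigwedge^nL$. It defines $\det$ and orients $V$. Throughout, $t$ denotes a torsion point of $T$ fixed by $\Gamma$, and also a lift of it to $V$.

**The polylogarithm.** Let $A$ be a commutative ring. Let $R$ be the completion of $A[L]$ at its augmentation ideal, and $I\subset R$ the completed ideal. For $A=\mathbb Z_p$, this is the ring of measures on $L\otimes\mathbb Z_p$. Write $e^\ell\in R$ for the image of $\ell\in L$. If $mx\in L$ with $m$ invertible in $A$, let $e^x$ be the unique $m$-th root of $e^{mx}$ in $1+I$.

The local sections of the logarithm sheaf $\mathcal{L}og$ on $T$ are the locally constant $R$-valued functions with $f(y+\ell)=e^{-\ell}f(y)$. Its stalk at $t$ is $R_t=R\otimes_{\mathbb Z[L]}\mathbb Z[t+L]$, which is free over $R$ on a symbol $e^t$. It is canonically $R$ if the order of $t$ is invertible in $A$, but we do not assume this.

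Let $\Lambda\supset L$ be a $\Gamma$-stable lattice such that the order of $C=\Lambda/L$ is invertible in $A$. Let $\alpha:C\to A$ be a nonzero $\Gamma$-invariant function with sum zero, and $D$ its support. Beilinson, Kings and Levin [BKL] define
$$\mathrm{pol}_\alpha\in H^{n-1}(T\setminus D,\Gamma;\mathcal Log\otimes\lambda)$$
as the unique class with residue $\alpha$. For $t\notin D$ put
$$\mathrm{Eis}_\alpha(t)=t^*\mathrm{pol}_\alpha\in H^{n-1}(\Gamma,R_t\otimes\lambda).$$

Call $Q\in V$ *irrational* if it lies in no rational hyperplane. The ray $t+\mathbb R_{>0}Q$ then contains no rational point. If $\Gamma$ preserves $\mathbb R_{>0}Q$, restriction to this ray defines a class $\mathrm{Eis}_\alpha(t,Q)$ in the same group, even when $t\in D$. It equals $\mathrm{Eis}_\alpha(t)$ if $t\notin D$.

**Shintani cocycles.** The *signed indicator* of the cone on $n$ vectors is the indicator of the open cone times the sign of their determinant. There are two standard ways to treat its boundary.

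- A *frame* is an ordered basis $b=(b^{(1)},\dots,b^{(n)})$ of $V$. Put $b(\epsilon)=\sum_j\epsilon^{j-1}b^{(j)}$. Hill's function $f^H(b_0,\dots,b_{n-1})$ is the signed indicator of the cone on the $b_i(\epsilon_i)$, where $1\gg\epsilon_0\gg\dots\gg\epsilon_{n-1}>0$ [H].
- For irrational $Q$ and rational $v_i$, let $f^Q(v_0,\dots,v_{n-1})(a)$ be the value at $a+\eta Q$, for small $\eta>0$, of the signed indicator of the cone on the $v_i$. This is Colmez's perturbation, used in [CDG].

Write $\delta_x$ for the basis of $\mathbb Z[\Lambda]$. Let $f:V\to\mathbb Z$, and suppose that multiplying the formal series $\sum_{x\in\Lambda}f(t+x)\delta_x$ by some nonzero $q\in\mathbb Z[\Lambda]$ gives a finite sum $q'$. Put $Z_t(f)=q'/q$. This is independent of $q$ and additive in $f$. It vanishes if $f$ is invariant under a nonzero translation in $\Lambda$.

Call $v\in\Lambda\setminus0$ *admissible* if $\alpha$ sums to zero on every coset of $\langle v\rangle\subset C$. This is Steele's vanishing hypothesis [St], and it includes the smoothing of Cassou-Noguès [CN]. For cones with admissible generators, the series
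$$\mathrm{Sh}(f)=\sum_{a\in t+\Lambda}f(a)\,\alpha(t-a)\,e^a$$
sums to an element of $R_t$; see §5.

### 1.2 Previous results

De Mello Bezerra [Be] treats a fractional ideal $L$ of a totally real field, a finite-index group $\Gamma$ of totally positive units, and $t\ne0$. He proves that the unsmoothed Eisenstein class is $(-1)^{n-1}$ times the Shintani class in $H^{n-1}(\Gamma,\mathbb K((w)))\cong\mathbb K((w))$, where $\mathbb K\subset\mathbb C$. After a polar correction he evaluates it in terms of zeta values. He leaves an integral version open.

Charollois, Dasgupta and Greenberg [CDG] compare the Shintani and Sczech cocycles in characteristic zero, up to a polar term and after symmetrising in $Q$. Xu [X2] gives explicit representatives of the polylogarithm for $n=2$ with constant real coefficients, and notes the difficulty of general $n$. In [X1] he relates cones to a polylogarithm on the algebraic torus $\mathbb G_m^n$, and announces work in preparation on the real torus. Galanakis and Spieß [GS] refine the classes of [BKL] adelically, and remark that the relation to the Shintani classes of [DS] remains unclear.

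I know of no earlier identification of the integral classes of [BKL] with Shintani cocycles for general $n$.

### 1.3 New results

Let $E=R[C]/(\sum_{d\in C}[d])$, a $\mathbb Z[\Lambda]$-algebra via $\delta_x\mapsto e^x[x]$. Since $\alpha$ has sum zero, there is an $R$-linear map $\tau:E\to R$ with $\tau[d]=\alpha(-d)$. Let $\Sigma\subset\Lambda$ represent the nonzero classes of $C$, and put $\theta=\sum_{v\in\Sigma}(1-\delta_v)$.

**Theorem A.** *The element $\theta$ is a unit of $E$. For all $A$, $\Gamma$ and $\alpha$, the class $\mathrm{pol}_\alpha$ is represented by the explicit cocycle (4.1), with $u_v=\theta^{-1}$. For $t\notin D$, the class $\mathrm{Eis}_\alpha(t)$ is represented by*
$$(\gamma_0,\dots,\gamma_{n-1})\mapsto(-1)^{n-1}\,\tau\Bigg(\sum_{v_0,\dots,v_{n-1}\in\Sigma}\frac{Z_t(s_{\gamma,v})\prod_i(1-\delta_{\gamma_iv_i})}{\gamma_0\theta\cdots\gamma_{n-1}\theta}\Bigg)e^t .$$
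*Here $s_{\gamma,v}$ is the signed indicator of the cone on the $\gamma_iv_i$, plus an explicit integral combination of lower-dimensional cones on subsets of these vectors. The numerators lie in $\mathbb Z[\Lambda]$.*

Theorem A needs no admissible vector. For instance, it applies to $\Gamma=\mathrm{GL}(L)$ and $\alpha_c=c^n[0]-\sum_{d\in T[c]}[d]$. When admissible vectors exist, we obtain the classical cocycles.

**Theorem B.** *Let $v$ be admissible.*

1. *Let $t\notin D$, and let $b$ be a frame with first vector $v$. Then $(-1)^{n-1}\mathrm{Sh}(f^H(\gamma_0b,\dots,\gamma_{n-1}b))$ represents $\mathrm{Eis}_\alpha(t)$.*
2. *If $\Gamma$ preserves an irrational ray $\mathbb R_{>0}Q$, then $(-1)^{n-1}\mathrm{Sh}(f^Q(\gamma_0v,\dots,\gamma_{n-1}v))$ represents $\mathrm{Eis}_\alpha(t,Q)$. Here $t\in D$ is allowed.*
3. *Let $\mathcal Q$ be the set of irrational rays. For any $\Gamma$ and $t\notin D$, the formula in (2), as a function of $Q$, represents the image of $\mathrm{Eis}_\alpha(t)$ in $H^{n-1}(\Gamma,\mathrm{Maps}(\mathcal Q,R_t)\otimes\lambda)$.*
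4. *Let $L$ be a lattice in a totally real field $F$, let $V=F\otimes\mathbb R=\mathbb R^n$, and let $\Gamma$ have finite index in the totally positive units. Let $\Phi$ be a Shintani fan for $\Gamma$ whose primitive generators in $\Lambda$ are admissible. Put $Q=(0,\dots,0,-1)$, and let $\hat\sigma$ be the $Q$-perturbation of a maximal cone $\sigma$. Then, in $(R_t)_\Gamma$,*
$$\mathrm{Eis}_\alpha(t,Q)\cap[\Gamma]=(-1)^{n-1}\sum_{\sigma\in\Phi_n/\Gamma}\mathrm{Sh}(\mathbf 1_{\hat\sigma}).$$

These statements do not follow formally from a comparison over a field of fractions, which loses torsion and also rational information. For example, if $\gamma\ell_1=\ell_1$ and $\gamma\ell_2=\ell_1+\ell_2$, then $1=(\gamma-1)(\ell_2/\ell_1)$. So $H^1(\langle\gamma\rangle,\mathbb Q)$ dies when linear forms are inverted.

Now let $B$ be a commutative $\mathbb Z[L]$-algebra with compatible $\Gamma$-action, in which $1-\delta_\ell$ is invertible for all $\ell\neq0$. With coefficients in $B$ there is a unique class $\mathrm{pol}$ on $T\setminus0$ with residue $1$. It gives unsmoothed classes $\mathrm{Eis}(t)$ and $\mathrm{Eis}(t,Q)$.

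One example is the Laurent field of [Be]. Another is $\mathcal F=\prod_{k\gg-\infty}\mathcal F_k$, where $\mathcal F_k$ is the degree-$k$ part of $\mathrm{Sym}(L_{\mathbb Q})[\ell^{-1}:\ell\ne0]$ and $\delta_\ell\mapsto e^\ell$.

**Theorem C.**

1. *Theorem B holds for the unsmoothed classes over any $B$, with $\Lambda=L$, $D=\{0\}$, every $v\neq0$ admissible, and $\mathrm{Sh}(f)=Z_t(f)e^t$.*
2. *For $B=\mathcal F$ and $t\ne0$, there are classes $\mathrm{Eis}^k(t)\in H^{n-1}(\Gamma,\mathrm{Sym}^kL_{\mathbb Q}\otimes\lambda)$ with*
$$\mathrm{Eis}(t)=-[\Psi]+\sum_{k\ge0}\mathrm{Eis}^k(t),\qquad \Psi=\frac{\det(\gamma_0v,\dots,\gamma_{n-1}v)}{\gamma_0v\cdots\gamma_{n-1}v}.$$
*The same holds for $\mathrm{Eis}(t,Q)$, including $t=0$.*
3. *In the totally real setting, let $\rho:\mathcal F\to\mathbb R((w))$ be the norm projection of [Be], recalled in §6. For every $t$, including $t=0$,*
$$\rho\big(\mathrm{Eis}(t,Q)\cap[\Gamma]\big)=(-1)^{n-1}\sum_{k\ge0}\zeta(t,L,-k)\frac{w^k}{(k!)^n}\in\mathbb Q[[w]],$$
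*where $\zeta(t,L,s)=\sum_{a\in(t+L)_{\gg0}/\Gamma}\mathrm N(a)^{-s}$. Moreover $\rho(\Psi)=0$.*

For $n\geq2$, the main theorem of [Be] is the image under $\rho$ of the totally real case with $t\neq0$. Its error term vanishes in the coefficient ring used there.

The construction in [BKL] requires inverting $c$, as do those of the torus-bundle classes in [BCG, RX]. Our formula also controls the primes dividing $c$. Take $\Gamma=\mathrm{GL}(L)$, $A=\mathbb Z[1/c]$ and $\Lambda=c^{-1}L$, with $c\ge2$. Let $R_k^\circ\subset R/I^{k+1}$ be the $\mathbb Z$-span of the $e^x$, $x\in\Lambda$.

**Theorem D.** *Modulo $I^{k+1}$, the class $\mathrm{pol}_{\alpha_c}$ is represented by a cocycle with values in*
$$\prod_{p\mid c}p^{-\lfloor (n+k)/(p-1)\rfloor}\cdot R_k^\circ .$$
*In particular, $\mathrm{pol}_{\alpha_c}\bmod I$ comes from $H^{n-1}(T\setminus T[c],\mathrm{GL}(L);\lambda)$ if $\gcd(c,(n+1)!)=1$. It does not if some prime $p\mid c$ satisfies $(p-1)\mid n$.*

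For $n=2$ these two assertions give exactly the condition $\gcd(c,6)=1$ familiar from Siegel units. All our groups preserve a lattice, and we make no claim about the adelic classes of [GS] on larger groups.

**Method.** We sweep a simplex to infinity along rational directions and count the lattice points it passes. The coboundary of this count is the count of lattice points in a simplex, which gives the residue. At a constant simplex the count is a cone series. The infinitesimals are Hill's. Obtaining Eisenstein cocycles by lifting a residue through a complex goes back to [SV]; see also [X1, X2]. The removal of poles is suggested by the Čech description of the Shintani class in [BHYY].

## 2. Cochains and residues

Let $G=L\rtimes\Gamma$ act on $V$ by $(\ell,\gamma)y=\gamma y-\ell$. A $G$-module $M$ defines a $\Gamma$-equivariant local system $\mathcal M$ on $T$, and $M=R$ gives $\mathcal Log$.

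For $Y\subset V$ open or convex, let $S_m(Y)$ be the set of tuples $((y_0,\gamma_0),\dots,(y_m,\gamma_m))$ in $V\times\Gamma$ with $\mathrm{conv}(y_0,\dots,y_m)\subset Y$. This simplicial set is the product of the affine simplices of $Y$ with the contractible simplicial set $\Gamma^{\bullet+1}$.

Affine simplices compute the singular homology of $Y$. For convex sets this follows by coning, and for open sets by subdivision and Mayer–Vietoris. A subgroup $G'\subset G$ preserving $Y$ acts freely on $S_\bullet(Y)$. Hence the $G'$-equivariant maps $S_\bullet(Y)\to M\otimes\lambda$ compute $H^*_{G'}(Y;M\otimes\lambda)$, naturally in $(Y,G')$.

Let $D\subset T$ be finite and $\Gamma$-stable, with preimage $\tilde D\subset V$. For $Y=V\setminus\tilde D$ and $G'=G$ we obtain $H^*(T\setminus D,\Gamma;\mathcal M\otimes\lambda)$. Pullback by $t$ is computed by putting all $y_i=t$ and multiplying by the symbol $e^t$.

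The residue at $x\in\tilde D$ of a class of degree $n-1$ is its value on the boundary of a small positively oriented simplex around $x$. With this sign convention, $\mathrm{pol}_\alpha$ has residue $\alpha(x)e^{-x}$ at $x$.

**Lemma 2.1** (cf. [BKL]). *Suppose that $M=R$, or that some $1-\delta_\ell$ with $\ell\in L$ acts invertibly on $M$. Then a class in $H^{n-1}(T\setminus D,\Gamma;\mathcal M\otimes\lambda)$ is determined by its residues.*

*Proof.* We have $H^i(T,\mathcal M)=H^i(L,M)=0$ for $i<n$. For $M=R$, this holds because the elements $e^{\ell_j}-1$, for a basis $(\ell_j)$ of $L$, form a regular sequence. In the other case $1-\delta_\ell$ acts on $H^i(L,M)$ both invertibly and as zero.

Cohomology with support in $D$ is concentrated in degree $n$. So $H^i(T\setminus D,\mathcal M)=0$ for $i<n-1$, and the residue is injective in degree $n-1$. The Hochschild–Serre spectral sequence finishes the proof. ∎

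## 3. A universal cone cochain

### 3.1 Cells

For $z_0,\dots,z_p\in V$ and $v_1,\dots,v_q\in\Lambda\setminus0$, let $\square(z\mid v)$ be the image of
$$\Delta^p\times[0,1]^q\to V,\qquad(\mu,r)\mapsto\sum\mu_iz_i+\sum r_jv_j .$$
If $p+q=n$, put
$$N(z\mid v)=\operatorname{sgn}\det(z_1-z_0,\dots,z_p-z_0,v_1,\dots,v_q)\sum_{x\in\Lambda\cap\square(z\mid v)}\delta_x,$$
$$\mathcal G(z\mid v)=\frac{N(z\mid v)}{\prod_j(1-\delta_{v_j})} .$$
Regard $\mathcal G$ as a function of the list $(z_0,\dots,z_p,v_1,\dots,v_q)$ of length $n+1$. Put $\mathcal G=0$ on lists containing no $z$. Let $\partial$ be the alternating sum of the omissions from a list.

**Lemma 3.1.** *Let $p+q=n+1$. If the images of the $(n-1)$-dimensional faces of $\Delta^p\times[0,1]^q$ miss $\Lambda$, then $\mathcal G(\partial(z\mid v))=0$.*

*Proof.* The boundary of the polytope maps to an $n$-cycle in $V$, which has degree zero at each $x\in\Lambda$. A facet with zero determinant has the same image as its boundary, so it misses $x$. Any other facet that meets $x$ does so once, in its interior. The boundary formula for a product therefore gives
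$$\sum_{i=0}^p(-1)^iN(\dots\hat z_i\dots\mid v)+\sum_{j=1}^q(-1)^{p+j}(1-\delta_{v_j})\,N(z\mid\dots\hat v_j\dots)=0,$$
where the first sum is absent if $p=0$. Divide by $\prod_j(1-\delta_{v_j})$. ∎

### 3.2 Perturbation

We use positive parameters $\epsilon_0,\dots,\epsilon_m,\eta$. A statement holds *eventually* if it holds for all small $\epsilon_0$, then all small $\epsilon_1$ (depending on $\epsilon_0$), and so on, with $\eta$ chosen last. A nonzero real polynomial eventually has a constant nonzero sign. That sign is unchanged by an order-preserving renumbering of the $\epsilon_i$.

Given frames $b_i$, put $\beta_i=b_i(\epsilon_i)$. We use two facts.

**(P1)** If $W\subset V$ is a subspace of codimension $r$, any $r$ of the $\beta_i$ eventually form a basis of $V/W$. Indeed, the coefficients of their determinant are the determinants obtained by choosing one vector from each frame. One of these is nonzero, because each frame spans $V/W$.

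**(P2)** If a polynomial in the $\epsilon_i$ stays nonzero on setting $\epsilon_i=0$ for all $i\ge j$, this substitution preserves its eventual sign.

A *vertex* is a triple $\xi=(y,b,v)$, where $y\in V$, $b$ is a frame and $v\in\Lambda\setminus0$. Given vertices $\xi_0,\dots,\xi_m$, put
$$z_i=-y_i+\eta\beta_i .$$
The cells formed from the $z_i$ and $v_j$ stay in a bounded set, so only finitely many lattice points matter. Hence each $N(z\mid v)$ is eventually constant. We always mean this eventual value.

**Lemma 3.2.** *If $J\neq\emptyset$ and $|J|+|J'|=n$, then $\square((z_i)_{i\in J}\mid(v_j)_{j\in J'})$ eventually misses $\Lambda$.*

*Proof.* Choose a subspace $W$ of codimension $|J|$ containing the $v_j$, $j\in J'$. If $x$ lies in the cell, the $z_i-x$ with $i\in J$ are dependent in $V/W$. Their determinant is a polynomial whose coefficient of $\eta^{|J|}$ is nonzero by (P1). So it is eventually nonzero. ∎

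Define
$$P(\xi_0,\dots,\xi_{n-1})=\sum_{p=0}^{n-1}(-1)^p\,\mathcal G(z_0,\dots,z_p\mid v_p,\dots,v_{n-1}).$$
Then $\tilde P=P\cdot\prod_{i=0}^{n-1}(1-\delta_{v_i})$ lies in $\mathbb Z[\Lambda]$. Replacing every $y_i$ by $y_i-\ell$ multiplies $P$ by $\delta_\ell$. Also $P(\gamma\xi)=\det(\gamma)\,\gamma P(\xi)$ for $\gamma\in\Gamma$.

For $n+1$ vertices, let $\omega(x)$ be the eventual value at $x$ of the indicator of the simplex with vertices $y_i-\eta\beta_i$, multiplied by the sign of its orientation. It does not depend on the $v_i$, and it vanishes outside $\mathrm{conv}(y_0,\dots,y_n)$.

**Proposition 3.3.** *We have*
$$(-1)^{n-1}\sum_{i=0}^n(-1)^iP(\xi_0,\dots,\hat\xi_i,\dots,\xi_n)=\sum_{x\in\Lambda}\omega(x)\,\delta_{-x}.$$

*Proof.* The prism operator
$$h(\xi_0,\dots,\xi_m)=\sum_p(-1)^p(z_0,\dots,z_p,v_p,\dots,v_m)$$
satisfies the formal identity
$$\partial h+h\partial=(v_0,\dots,v_m)-(z_0,\dots,z_m).$$
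Take $m=n$ and apply $\mathcal G$. The $(n-1)$-faces of the cells in $h\xi$ are $\Lambda$-translates of cells as in Lemma 3.2. So $\mathcal G(\partial h\xi)=0$ by Lemma 3.1.

By invariance under renumbering of the $\epsilon_i$, the alternating sum of the $P$'s is $\mathcal G(h\partial\xi)$. It therefore equals $-N(z_0,\dots,z_n\mid\ )$. Finally, $x\mapsto-x$ carries this simplex to the one defining $\omega$, and multiplies orientations by $(-1)^n$. ∎

### 3.3 Constant simplices

For $a\in V$, let $g_p(a)$ be the eventual value of
$$\operatorname{sgn}\det(\beta_1-\beta_0,\dots,\beta_p-\beta_0,v_p,\dots,v_{n-1})\cdot\mathbf 1\Big[a\in\eta\,\mathrm{conv}(\beta_0,\dots,\beta_p)+\sum_{k\ge p}\mathbb R_{\ge0}v_k\Big],$$
and put
$$s=\sum_{p=0}^{n-1}(-1)^pg_p .\tag{3.1}$$
When the sign is nonzero, the unbounded cell is tiled by translates of the bounded one. Their boundaries miss $t+\Lambda$ by Lemma 3.2. Hence
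$$P(\xi_0,\dots,\xi_{n-1})=Z_t(s)\qquad\text{if all }y_i=t.\tag{3.2}$$

The function $g_p$ is zero if $v_p,\dots,v_{n-1}$ are dependent. Since $\eta$ is chosen last, it is supported on their closed cone. If $g_p\ne0$, the simplex $\mathrm{conv}(\beta_0,\dots,\beta_p)$ meets their span in one point $\sum r_kv_k$. Then $\sum a_kv_k$ lies in the cell exactly when all $a_k\ge\eta r_k$. So $g_p$ is constant on each open face of the cone.

Thus $s$ is the signed indicator of the cone on $v_0,\dots,v_{n-1}$, plus an integral combination of lower-dimensional open cones on independent subsets of these vectors.

## 4. The general comparison

Fix the following data:

- a $\Gamma$-stable lattice $\Lambda\supset L$, a $G$-module $M$, and a frame $b$;
- a commutative $\mathbb Z[\Lambda]$-algebra $E$ with compatible $\Gamma$-action, and a $G$-linear map $\tau:E\to M$;
- a $\Gamma$-stable set $D\subset\Lambda/L$ such that $\tau(\delta_{-x})=0$ for $x\in\Lambda\setminus\tilde D$;
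- a finite family $\Sigma$ in $\Lambda\setminus0$, and elements $u_v\in E$ with $\sum_{v\in\Sigma}u_v(1-\delta_v)=1$.

Define a $G$-equivariant cochain $\Pi:S_{n-1}(V)\to M\otimes\lambda$ by
$$\Pi\big((y_i,\gamma_i)_i\big)=(-1)^{n-1}\tau\Bigg(\sum_{v_0,\dots,v_{n-1}\in\Sigma}\ \prod_i\gamma_i(u_{v_i})\cdot\tilde P\big((y_i,\gamma_ib,\gamma_iv_i)_i\big)\Bigg).\tag{4.1}$$
Write $\Pi_t$ for the group cochain obtained by putting all $y_i=t$ and multiplying by $e^t$.

**Theorem 4.1.**

1. *$\Pi$ is a cocycle on $V\setminus\tilde D$, with residue $\tau(\delta_{-x})$ at $x\in\tilde D$. For $t\notin D$, the cochain $\Pi_t$ represents $t^*[\Pi]$.*
2. *Suppose $\Gamma$ preserves an irrational ray $\mathbb R_{>0}Q$, and $b$ has first vector $-Q$. Then for any $t$, the cochain $\Pi_t$ is a cocycle representing the restriction of $[\Pi]$ to $t+\mathbb R_{>0}Q$.*

*Proof.* Multiply the identity of Proposition 3.3, for the vertices $(y_i,\gamma_ib,\gamma_iv_i)$, by $\prod_{i=0}^n(1-\delta_{\gamma_iv_i})$. This gives an identity in $\mathbb Z[\Lambda]$, which we map to $E$. Multiply it by $\prod_{i=0}^n\gamma_i(u_{v_i})$ and sum over $v_0,\dots,v_n\in\Sigma$. For each $i$ we have $\sum_{v_i}\gamma_i(u_{v_i})(1-\delta_{\gamma_iv_i})=1$, and $\omega$ does not depend on the $v_i$. Applying $\tau$ therefore gives
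$$d\Pi=\sum_{x\in\Lambda}\omega(x)\,\tau(\delta_{-x}).\tag{4.2}$$

If $\mathrm{conv}(y_0,\dots,y_n)$ misses $\tilde D$, every term of (4.2) is zero. On a small positively oriented simplex with $x$ in its interior, (4.2) equals $\tau(\delta_{-x})$. This proves (1).

For (2), take all $y_i$ on the closed ray $t+\mathbb R_{\ge0}Q$. Only $x=t$ can contribute to (4.2). A linear form that is positive on $Q$ is eventually positive on every $y_i-\eta\beta_i-t$, so $\omega(t)=0$. Thus $\Pi$ is a cocycle on the closed ray. Restriction from the closed ray to its endpoint, and to the open ray, induces isomorphisms in equivariant cohomology. This proves (2). ∎

**Proof of Theorem A.** Take $M=R$, with $E$, $\tau$ and $\Sigma$ as in §1.3. The ring $E$ is finite over $R$, and $I$ lies in the Jacobson radical of $R$. So $IE$ lies in the Jacobson radical of $E$. Modulo $IE$,
$$\theta\equiv|C|-\sum_{d\in C}[d]=|C|,$$
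so $\theta$ is a unit. Take $u_v=\theta^{-1}$ and any frame $b$.

Since $\tau(\delta_{-x})=\alpha(x)e^{-x}$, Theorem 4.1 and Lemma 2.1 give $[\Pi]=\mathrm{pol}_\alpha$. The formula for $\mathrm{Eis}_\alpha(t)$ follows from (3.2), where $s_{\gamma,v}$ is the function (3.1) for the frames $\gamma_ib$ and the vectors $\gamma_iv_i$. ∎

## 5. The classical cocycles

We identify $s$ for two choices of frames.

**Lemma 5.1.** *Let $Q$ be irrational. If the first vector of each $b_i$ is a positive multiple of $-Q$, then $s=f^Q(v_0,\dots,v_{n-1})$.*

*Proof.* For $p\ge1$, choose a rational linear form $\phi$ vanishing on $v_p,\dots,v_{n-1}$, with $\phi(Q)<0$. It is eventually positive on the cell defining $g_p$, but it vanishes on the support of $g_p$. So $g_p=0$.

If the $v_i$ are dependent, then $g_0=f^Q=0$. Otherwise the coordinates of $-\beta_0$ in the basis $(v_i)$ eventually have the same signs as those of $Q$, which are nonzero. So $g_0=f^Q$. ∎

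**Lemma 5.2.** *If the first vector of each $b_i$ is $v_i$, then $Z_t(s)=Z_t(f^H(b_0,\dots,b_{n-1}))$.*

*Proof.* Let $U_p$ be the span of $v_p,\dots,v_{n-1}$, with $U_n=0$. Let $m$ be minimal such that $v_m,\dots,v_{n-1}$ are independent. Then $g_p=0$ for $p<m$.

*Step 1: for $p\ge m$, we have $(-1)^pg_p=f^H\cdot\mathbf 1_{U_p\setminus U_{p+1}}$.* By (P1) we can write
$$\beta_p=\sum_{i<p}q_i\beta_i+\sum_{k\ge p}q_kv_k .$$
By Cramer's rule and (P1), every $q_j$ is eventually nonzero. As $\epsilon_p\to0$, we have $q_p\to1$, and the other $q_j$ tend to $0$.

Let $a=\sum_{k\ge p}a_kv_k$. The equation $a=\eta\sum_{i\le p}\mu_i\beta_i+\sum_{k\ge p}r_kv_k$ is equivalent to
$$\mu_i=-\mu_pq_i\quad(i<p),\qquad r_k=a_k-\eta\mu_pq_k\quad(k\ge p).$$
So $a$ eventually lies in the cell defining $g_p$ if and only if
$$q_i<0\ \ (i<p),\qquad a_p>0,\qquad a_k>0\ \text{ or }\ (a_k=0\text{ and }q_k<0)\ \ (k>p).\tag{5.1}$$

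Now suppose $a_p\ne0$. The coordinates of $a$ in the basis $\beta_0,\dots,\beta_p,v_{p+1},\dots,v_{n-1}$ are
$$-a_pq_i/q_p\ \ (i<p),\qquad a_p/q_p,\qquad a_k-a_pq_k/q_p\ \ (k>p).$$
They are eventually nonzero. By Cramer's rule and (P2), they have the same signs as the coordinates of $a$ in the basis $\beta_0,\dots,\beta_{n-1}$. They are all positive exactly when (5.1) holds. So the two functions have the same support.

At $\epsilon_p=0$, the determinant defining $g_p$ equals $(-1)^p\det(\beta_0,\dots,\beta_{p-1},v_p,\dots,v_{n-1})$. By (P1) and (P2), its eventual sign is $(-1)^p\operatorname{sgn}\det(\beta_0,\dots,\beta_{n-1})$. This proves Step 1.

Since $f^H(0)=0$, it follows that $s=f^H\mathbf 1_{U_m}$. If $m=0$ we are done.

*Step 2: if $m>0$, then $f^H\mathbf 1_{V\setminus U_m}$ is invariant under translation by $v_{m-1}$.* Note that $v_{m-1}\in U_m$. Let $a\notin U_m$, and let $d_k(a)$ be $\det(\beta_0,\dots,\beta_{n-1})$ with $\beta_k$ replaced by $a$. By Cramer's rule, it suffices to show that $d_k(a)$ and $d_k(a+v_{m-1})$ have the same sign.

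The vectors $a,v_m,\dots,v_{n-1}$ are independent. By (P1) and (P2), we may replace $\beta_j$ by $v_j$ in both determinants, for all $j\ge m$ with $j\ne k$. If these $v_j$ span a space containing $v_{m-1}$, the two determinants become equal.

Otherwise $k\ge m$, and these $v_j$ together with $v_{m-1}$ and $a$ are independent. We may then also replace $\beta_{m-1}$ by $v_{m-1}$, and again the determinants become equal.

Thus $f^H-s$ is invariant under a nonzero translation in $\Lambda$, so $Z_t(f^H-s)=0$. ∎

**Definition of $\mathrm{Sh}$.** Let $\mathcal V$ be the set of admissible vectors, which is $\Gamma$-stable. Put
$$\nu_v=\sum_{d\in\langle v\rangle}[d],\qquad E'=R[C]/(\nu_v:v\in\mathcal V).$$
Admissibility says that $\tau[d]=\alpha(-d)$ defines an $R$-linear map $\tau:E'\to R$.

Let $v\in\mathcal V$ have order $r$ in $C$. Then $1-[v]$ divides $r-\nu_v$, so it is a unit of $E'$. Since $1-\delta_v\equiv1-[v]$ modulo $IE'$, the element $1-\delta_v$ is a unit too.

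For the cone functions $f$ in Theorem B, the fraction $Z_t(f)$ lies in $\mathbb Z[\Lambda][(1-\delta_v)^{-1}:v\in\mathcal V]$. For $f^H$ this uses Lemma 5.2. We can therefore define
$$\mathrm{Sh}(f)=\tau(Z_t(f))\,e^t .$$
This is the usual smoothed series. Indeed, we can write $Z_t(f)$ with denominators $1-\delta_{|C|v_i}$. These map into $R$, and $\tau$ replaces each $\delta_x$ in the numerator by $\alpha(-x)e^x$.

**Proof of Theorem B.** Apply Theorem 4.1 to $E'$, with $\Sigma=\{v\}$ and $u_v=(1-\delta_v)^{-1}$. By Lemma 2.1, $[\Pi]=\mathrm{pol}_\alpha$ for every frame $b$. By (3.2), $\Pi_t=(-1)^{n-1}\mathrm{Sh}(s)$. Lemma 5.2 now gives (1). Lemma 5.1 and Theorem 4.1(2) give (2).

Apply Lemma 3.1 with $p=0$ and $z_0=-t-\eta Q$. Its hypothesis holds for small $\eta$, because $Q$ is irrational. It shows that
$$\kappa_Q(v_0,\dots,v_{n-1})=\mathrm{Sh}(f^Q(v_0,\dots,v_{n-1}))$$
is an alternating cocycle on tuples from $\mathcal V$. So the formula in (3) is a cocycle. By Shapiro's lemma, a class with values in $\mathrm{Maps}(\mathcal Q,R_t)\otimes\lambda$ is determined by restricting to the stabiliser of each ray and evaluating at that ray. Hence (3) follows from (2).

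For (4), the oriented chain complex of the full simplex on $\mathcal V$ is a resolution of $\mathbb Z$. Two free $\mathbb Z[\Gamma]$-resolutions map to it. One is the standard resolution, via $\gamma\mapsto\gamma v$. The other is the chain complex of the triangulation of $\mathbb R^n_{>0}/\mathbb R_{>0}$ defined by $\Phi$. By uniqueness of such maps up to homotopy, $\kappa_Q$ pulls back to the same class on both. In the second complex, $[\Gamma]$ is the sum of the positively oriented maximal cones modulo $\Gamma$. So (4) follows from (2). ∎

## 6. Proof of Theorem C

**(1)** Take $\Lambda=L$, $E=M=B$ and $\tau=\mathrm{id}$. Theorem 4.1 constructs $\mathrm{pol}$, and Lemma 2.1 shows that it is unique. The proof of Theorem B applies unchanged.

**(2)** Let $f$ be the cone cochain $f^H$ or $f^Q$ attached to some $v\in L\setminus0$. By (1), the class in question is represented by
$$S=(-1)^{n-1}\sum_{a\in t+L}f(a)e^a=\sum_{k\ge-n}S_k,\qquad S_k\in\mathcal F_k .$$
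Only the $n$-dimensional cone contributes to $S_{-n}$. Its half-open fundamental parallelepiped contains $|\det(\gamma_0v,\dots,\gamma_{n-1}v)|$ points of $t+L$. Hence $S_{-n}=-\Psi$.

Choose $c\ge2$ with $ct=t$ in $T$, and take $A=\mathbb Q$, so that $R=\prod_{k\ge0}\mathrm{Sym}^kL_{\mathbb Q}\subset\mathcal F$. If $t\ne0$, then $t\notin T[c]$. Apply Theorem 4.1 with
$$\Lambda=c^{-1}L,\quad M=\mathcal F,\quad E=\mathcal F[C],\quad\tau[d]=\alpha_c(-d),\quad\Sigma=\{v\}.$$
By Lemma 2.1, $[\Pi]$ is the image of $\mathrm{pol}_{\alpha_c}$. So the image of the smoothed Eisenstein class is represented by
$$c^nS-(-1)^{n-1}\sum_{a\in t+c^{-1}L}f(a)e^a=\sum_{k\ge-n}(c^n-c^{-k})S_k .$$
Here we used $t+c^{-1}L=c^{-1}(t+L)$ and the invariance of $f$ under positive scaling.

Therefore $[S_k]=0$ for $-n<k<0$. For $k\ge0$, the class $[S_k]$ is the image of $(c^n-c^{-k})^{-1}$ times the degree-$k$ component of the smoothed class. Take this to be $\mathrm{Eis}^k(t)$. Group cohomology commutes with products, so (2) follows.

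**(3)** Identify $a\in F$ with the linear form $\sum_ia_iX_i$, where the $a_i$ are its real embeddings. For $a\neq0$ all the $a_i$ are nonzero. So for each $j$, every element of $\mathcal F_k$ has an expansion in $X_j^k\,\mathbb R[[X_i/X_j:i\ne j]]$.

Let $\rho_j:\mathcal F\to\mathbb R((w))$ keep only the powers of $w=X_1\cdots X_n$ in this expansion. It is $\Gamma$-invariant. The lexicographic projection $\rho$ of [Be] is $\rho_n$. No negative power of $X_i$ occurs for $i\ne j$. Since $n\ge2$, each $\rho_j$ therefore kills every $\mathcal F_k$ with $k<0$. In particular $\rho(\Psi)=0$.

Put $Z=\sum_{\sigma\in\Phi_n/\Gamma}\mathrm{Sh}(\mathbf 1_{\hat\sigma})$. The cones $\hat\sigma$ in this sum form a fundamental domain for $\Gamma$ on $\mathbb R^n_{>0}$. Shintani's formula [Sh, Proposition 1], applied to their open faces, states that $\zeta(t,L,-k)/(k!)^n$ is the coefficient of $w^k$ in $\frac1n\sum_j\rho_j(Z)$.

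By (1) and (2), each component of $Z$ of nonnegative degree equals, in the $\Gamma$-coinvariants, an element of $\mathrm{Sym}\,L_{\mathbb Q}$. The $\rho_j$ agree on polynomials, so every $\rho_j(Z)$ equals their average. This gives the formula in (3). Its coefficients are rational, because $\mathrm{Sym}^{nk}L_{\mathbb Q}$ is spanned by the powers $a^{nk}$ and
$$\rho(a^{nk})=\frac{(nk)!}{(k!)^n}\,\mathrm N(a)^kw^k .\qquad∎$$

## 7. Proof of Theorem D

We use a different partition of unity, together with a trace estimate of the kind familiar from smoothed Dedekind sums (cf. [CD, DS]).

Since $c$ is invertible in $A$,
$$A[C]\Big/\Big(\sum_d[d]\Big)=\prod_KA[\zeta_{r_K}],$$
where $K$ runs over the subgroups of $C$ with $C/K$ cyclic of order $r_K>1$. We have $\alpha_c(-d)=\sum_{\chi\ne1}\chi(d)$, summed over the nontrivial characters of $C$. So $\tau$ is the $R$-linear extension of the sum of the trace maps of these factors.

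Let $\varepsilon_K$ be the corresponding idempotents, and choose $v_K\in\Lambda$ generating $C/K$. As in §5, $1-\delta_{v_K}$ is a unit of $\varepsilon_KE$. Apply Theorem 4.1 to the family $(v_K)$, with $u_{v_K}=\varepsilon_K/(1-\delta_{v_K})$. By Lemma 2.1, $\Pi$ represents $\mathrm{pol}_{\alpha_c}$.

The idempotents are orthogonal and are permuted by $\Gamma$. So every value of $\Pi$ is a sum of traces of elements
$$\frac{\sum_x m_xe^x}{\prod_{i=0}^{n-1}(1-\zeta^{(i)}e^{v_i})}.$$
Here the sum over $x\in\Lambda$ is finite, $m_x\in\mathbb Z[\zeta_r]$, $v_i\in\Lambda$, and the $\zeta^{(i)}$ are primitive $r$-th roots of unity, for some $r\mid c$ with $r>1$. Expand
$$\frac1{1-\zeta e^v}=\sum_{j\ge0}\frac{\zeta^j(e^v-1)^j}{(1-\zeta)^{j+1}} .$$
Modulo $I^{k+1}$, each such element lies in $R_k^\circ\otimes(1-\zeta_r)^{-n-k}\mathbb Z[\zeta_r]$.

If $r$ is not a prime power, $1-\zeta_r$ is a unit of $\mathbb Z[\zeta_r]$. If $r$ is a power of $p$, then $1-\zeta_r$ divides $1-\zeta_p$. The trace to $\mathbb Q(\zeta_p)$ then maps $(1-\zeta_r)^{-n-k}\mathbb Z[\zeta_r]$ into
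$$(1-\zeta_p)^{-n-k}\mathbb Z[\zeta_p]\subset p^{-\lfloor(n+k)/(p-1)\rfloor}(1-\zeta_p)^{-(p-2)}\mathbb Z[\zeta_p].$$
The ideal $(1-\zeta_p)^{-(p-2)}\mathbb Z[\zeta_p]$ is the inverse different, so its trace lies in $\mathbb Z$. This proves the bound. For $k=0$ we have $R_0^\circ=\mathbb Z$, and the exponent of $p$ is zero when $p>n+1$.

For the last assertion, suppose an integral class with residue $\alpha_c$ exists. By the localisation sequence, the cycle class of $\alpha_c$ vanishes in $H^n(T,\mathrm{GL}(L);\lambda)$. Restricting to the origin shows that $c^n-1$ kills the Euler class of $V$.

If $(p-1)\mid n$, identify $L$ with $\mathbb Z[\zeta_p]^{n/(p-1)}$. Then $\mathbb Z/p$ acts freely on the unit sphere of $V$. By the Gysin sequence, the Euler class generates $H^n(\mathbb Z/p,\lambda)\cong\mathbb Z/p$. Hence $p\mid c^n-1$, which is impossible when $p\mid c$. ∎

## References

- [BHYY] K. Bannai, K. Hagihara, K. Yamada, S. Yamamoto, *Canonical equivariant cohomology classes generating zeta values of totally real fields*, Trans. Amer. Math. Soc. Ser. B 10 (2023).
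- [BKL] A. Beilinson, G. Kings, A. Levin, *Topological polylogarithms and p-adic interpolation of L-values of totally real fields*, Math. Ann. 371 (2018); arXiv:1410.4741.
- [BCG] N. Bergeron, P. Charollois, L. García, *Transgressions of the Euler class and Eisenstein cohomology of $\mathrm{GL}_N(\mathbb Z)$*, Jpn. J. Math. 15 (2020).
- [Be] J. de Mello Bezerra, *Shintani cocycle decomposition of topological polylogarithms for totally real fields*, arXiv:2610.32363.
- [CN] P. Cassou-Noguès, *Valeurs aux entiers négatifs des fonctions zêta et fonctions zêta p-adiques*, Invent. Math. 51 (1979).
- [CD] P. Charollois, S. Dasgupta, *Integral Eisenstein cocycles on $\mathrm{GL}_n$, I*, Camb. J. Math. 2 (2014).
- [CDG] P. Charollois, S. Dasgupta, M. Greenberg, *Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method*, Comment. Math. Helv. 90 (2015).
- [DS] S. Dasgupta, M. Spieß, *Partial zeta values, Gross's tower of fields conjecture, and Gross–Stark units*, J. Eur. Math. Soc. 20 (2018).
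- [GS] A. Galanakis, M. Spieß, *Adelic Eisenstein classes and divisibility properties of Stickelberger elements*, arXiv:2402.11583.
- [H] R. Hill, *Shintani cocycles on $\mathrm{GL}_n$*, Bull. Lond. Math. Soc. 39 (2007); arXiv:0708.0114.
- [RX] M. Roset, P. Xu, *Eisenstein class of a torus bundle and log-rigid analytic classes for $\mathrm{SL}_n(\mathbb Z)$*, arXiv:2512.11514.
- [SV] R. Sharifi, A. Venkatesh, *Eisenstein cocycles in motivic cohomology*, Compos. Math. 160 (2024).
- [Sh] T. Shintani, *On evaluation of zeta functions of totally real algebraic number fields at non-positive integers*, J. Fac. Sci. Univ. Tokyo Sect. IA 23 (1976).
- [St] G. A. Steele, *The p-adic Shintani cocycle*, arXiv:1209.5018.
- [X1] P. Xu, *Symbols for toric Eisenstein cocycles and arithmetic applications*, arXiv:2402.00294.
- [X2] P. Xu, *Classical periods of Eisenstein series and Bernoulli polynomials in the equivariant cohomology of a torus*, arXiv:2408.00962.
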